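\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\bP}{\mathbb P}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fo}{\mathfrak o}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}

\begin{document}
\title[Preperiodic Subvarieties of Split Maps]{Preperiodic Subvarieties of Split Maps: the Hasse Principle and Bounded Height}
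\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We strengthen two theorems of Nguyen on the dynamics of $(\bP^1)^n$. First, the dynamical Hasse principle holds for every surjective endomorphism and for preperiodic subvarieties of every dimension. Over a number field, one set of primes of positive density serves for all these subvarieties at once. Second, we pass from periodic to preperiodic hypersurfaces in the dynamical Bombieri-Masser-Zannier height bound for $(f,\ldots,f)$, when the polynomial $f$ has prime power degree, has no finite periodic critical point, and reduces to a power map or a Chebyshev polynomial at some prime. This answers Nguyen's bounded height question, for all curves, for every quadratic polynomial over $\Q$ that is not postcritically finite.
\end{abstract}
\maketitle

\section{Introduction}

A self-map of $(\bP^1)^n$ is split if it has the form $(f_1,\ldots,f_n)$ with nonconstant rational functions $f_i$. Let $C_d$ be the Chebyshev polynomial, so that $C_d(X+X^{-1})=X^d+X^{-d}$. A polynomial $f$ of degree $d\geq2$ is disintegrated if it is conjugate to none of $X^d$ and $\pm C_d$. Medvedev and Scanlon \cite{MS} determined the periodic subvarieties of $(f,\ldots,f)$ for such $f$. From their classification Nguyen \cite{Ng} deduced a local-global principle and a height bound, and he expected both to hold in greater generality. This paper confirms the first expectation in full, and the second for a large class of polynomials.

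Let $K$ be a number field or a function field. The dynamical Hasse principle, which goes back to Hsia and Silverman \cite{HsS}, predicts that an orbit which misses a subvariety $V$ stays away from $V$ in the $\fp$-adic topology for infinitely many primes $\fp$. It is known for finite subsets of $\bP^1$ \cite{SV}, and for \'etale maps and preperiodic $V$ \cite{AKNTVV}. Nguyen \cite[Theorem 1.1]{Ng} proved it for $(f,\ldots,f)$ when $f$ is a polynomial and $V$ is an absolutely irreducible preperiodic curve or hypersurface. In the intermediate dimensions he needed further assumptions on $f$. We remove the restrictions on the map and on the dimension, and we make the primes independent of $V$.

\begin{theorem}\label{main1}
Let $\varphi$ be a surjective endomorphism of $(\bP^1_K)^n$, and let $P\in(\bP^1)^n(K)$. There is an infinite set $\cP$ of primes of $K$, of positive density if $K$ is a number field, with the following property. For every $\fp\in\cP$ and every closed subvariety $V$ whose geometric irreducible components are $\varphi$-preperiodic, the $\fp$-adic closure of $\cO_\varphi(P)\setminus V(K)$ is disjoint from $V(K_\fp)$.
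\end{theorem}

Here $\cO_\varphi(P)=\{P,\varphi(P),\ldots\}$. Examples show that the preperiodicity cannot be dropped and that the largest possible density of $\cP$ can be arbitrarily small. Over number fields, the essential input is a recent result of Y.~Zhang \cite{Zh} on critical points modulo primes.

Our second result concerns a dynamical analogue of a theorem of Bombieri, Masser and Zannier \cite{BMZ}. Call a curve in $(\bP^1)^n$ non-vertical if it maps onto every factor. For disintegrated $f$, Nguyen \cite[Theorem 1.2]{Ng} showed that an irreducible non-vertical curve which lies in no \emph{periodic} hypersurface meets the union of these hypersurfaces in a set of bounded height. Ghioca and Nguyen \cite{GN} extended this to varieties of higher dimension. Both papers ask whether ``periodic'' can be replaced by ``preperiodic''. For that question, \cite{Ng} bounds the average height in each intersection, and gives an affirmative answer for the line $y=x+p$ and $f=X^d+p$, where $p>d$ is prime. We know of no disintegrated $f$ over $\Qbar$ for which it had been answered for all curves.

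We say that $f\in\Qbar[X]$ of degree $d$ has \emph{special reduction} if some linear conjugate of $f$ has $\fp$-integral coefficients and is congruent to $X^d$ or $\pm C_d$ modulo $\fp$, for some prime $\fp$ of some number field.

\begin{theorem}\label{main2}
Let $f\in\Qbar[X]$ be a disintegrated polynomial whose degree is a prime power. Assume that $f$ has special reduction and that no zero of $f'$ is periodic. Let $C\subset(\bP^1_{\Qbar})^n$ be an irreducible non-vertical curve contained in no $(f,\ldots,f)$-preperiodic hypersurface. Then the height is bounded on
$$\bigcup_V\bigl(C(\Qbar)\cap V(\Qbar)\bigr),$$
the union being taken over all preperiodic hypersurfaces $V$. The hypotheses on $f$ hold for $f=X^2+c$ with any $c\in\Q\setminus\{0,-1,-2\}$.
\end{theorem}

Corollary \ref{families} gives further families. Theorem \ref{bmz} also treats every disintegrated $f$, under a condition on the poles of the coordinates on $C$. We do not settle the question for all pairs $(f,C)$; Subsection \ref{further} describes what is left.

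Section \ref{local} contains the main new tool, an optimal lower bound for the degree of two points whose orbits first meet at a given time. Section \ref{hasse} proves Theorem \ref{main1}, and Section \ref{height} proves Theorem \ref{main2}.

We use the following conventions. A function field is the field of functions of a curve over a ground field $\kappa$ of characteristic $0$, and its primes are the places trivial on $\kappa$. We write $f^k$ for the $k$th iterate. A point is wandering if it is not preperiodic. A tilde denotes reduction, and ``almost all'' allows finitely many exceptions. Statements of \cite{Ng} are numbered as in its arXiv version.

\section{Collisions of Orbits over Local Fields}\label{local}

In this section $L$ is a finite extension of $\Q_p$, with valuation ring $\fo$, uniformizer $\pi$, and residue field $\F_q$. The valuation $v$ on $\bar L$ is normalized by $v(\pi)=1$.

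\begin{definition}
Two points $x,y$ \emph{collide at time} $k\geq1$ under $f$ if $f^k(x)=f^k(y)$ and $f^{k-1}(x)\neq f^{k-1}(y)$.
\end{definition}

Bell, Matsuzawa and Satriano \cite{BMS} proved that the collision time is bounded for points of a fixed number field. We need its exact order of growth in terms of the degree. The use of ramification below is in the spirit of the Eisenstein-type arguments of \cite[Proposition 4.10]{Ng}, \cite{DGKNTY} and \cite{JL}.

\begin{theorem}\label{degree}
Let $d\geq2$ be a power of a prime $\ell$. Let $f\in\fo[X]$ have degree $d$ and reduction $X^d$ or $\pm C_d$, and assume that no zero of $f'$ is periodic. There is $c_0>0$ such that
$$[L(x,y):L]\geq c_0d^k$$
whenever $x,y\in\bar L$ collide at time $k$.
\end{theorem}

The order $d^k$ is optimal, since $y$ has degree at most $d^k$ over $L(x)$. We begin with three lemmas. Put $\Psi(T)=1+T+\cdots+T^{d-1}$.

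\begin{lemma}\label{roots}
Assume $\ell\neq p$. If $z\in\overline{\F}_q$ and $\Psi(z^{d^{k-1}})=0$, then $[\F_q(z):\F_q]\geq q^{-2\ell}d^{k-1}$.
\end{lemma}
\begin{proof}
Since $\Psi(1)=d\neq0$ in $\F_q$, we have $z^{d^k}=1\neq z^{d^{k-1}}$. As $d$ is a prime power, the order of $z$ is divisible by $d^{k-1}$. So $d^{k-1}$ divides $q^m-1$, where $m=[\F_q(z):\F_q]$. The integer $Q=q^{2(\ell-1)}$ is $1$ modulo $\ell$, and $1$ modulo $4$ if $\ell=2$. Hence $\ord_\ell(Q^m-1)=\ord_\ell(Q-1)+\ord_\ell(m)$, which gives $d^{k-1}\leq(Q-1)m$.
\end{proof}

\begin{lemma}\label{growth}
Let $w\geq2$ and $e\geq1$. If $\delta_j\in(0,\infty]$ satisfy $\delta_0\geq1/e$ and $\delta_{j+1}\geq\min(w\delta_j,\delta_j+1)$, then $\delta_j\geq j-\log_we$ for all $j$.
\end{lemma}
\begin{proof}
By induction $\delta_j\geq\min(w^j/e,1)$. So $\delta_{j_0}\geq1$ for $j_0=\lceil\log_we\rceil$, and then $\delta_j\geq1+j-j_0$ for $j\geq j_0$. For $j<j_0$ the claimed bound is negative.
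\end{proof}

\begin{lemma}\label{disc}
Let $g\in\fo[X]$ and $\alpha\in\fo$ satisfy $g(\alpha+T)\equiv\alpha+T^w\pmod\pi$ with $w\geq2$. Assume that $g$ fixes no zero of $g'$. There is a constant $b$ with the following property. Let $x,y$ lie in a finite extension of $L$ of ramification index $e$, with $v(x-\alpha)>0$ and $v(y-\alpha)>0$. If $g^j(x)=g^j(y)$ for some $j$, then this holds for all $j\geq\log_we+b$.
\end{lemma}
\begin{proof}
By Hensel's lemma, $g$ has a fixed point in $\alpha+\pi\fo$. Translate it to $0$. Then $g(T)=\lambda T+\cdots\equiv T^w\pmod\pi$, with $\lambda\neq0$. For $v(t)>0$ we have $v(g(t))\geq\min(wv(t),v(t)+1)$. By Lemma \ref{growth}, both $g^j(x)$ and $g^j(y)$ lie in the disc $\{v(t)>v(\lambda)\}$ once $j\geq\log_we+v(\lambda)+1$. The map $g$ sends this disc into itself. It is injective there, because $(g(s)-g(t))/(s-t)$ has valuation $v(\lambda)$. So we can take $b=v(\lambda)+1$.
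\end{proof}

\begin{proof}[Proof of Theorem \ref{degree}]
We may enlarge $L$ by a finite extension depending only on $f$, and we assume that it contains the zeros of $f'$. Let $E=L(x,y)$ have ramification index $e$ over $L$ and residue field $\F_E$. It suffices to show that
$$[\F_E:\F_q]\gg d^k\qquad\text{or}\qquad k\leq\log_de+O(1),$$
with constants depending only on $f$ and $L$. Put $x_j=f^j(x)$, $y_j=f^j(y)$ and $F(X,Y)=(f(X)-f(Y))/(X-Y)\in\fo[X,Y]$. Then
\begin{equation}\label{Fzero}
F(x_{k-1},y_{k-1})=0.
\end{equation}
The leading coefficient of $f$ is a unit. Hence either $x$ and $y$ are both integral, or $v(x_j)=v(y_j)=d^jv(x)<0$ for all $j$.

\smallskip
\textbf{Step 1:} the case $p\neq\ell$.

\textbf{Step 1.1:} suppose $v(x)<0$. Let $z\in\F_E$ be the reduction of $x/y$. Then $x_j/y_j$ reduces to $z^{d^j}$. Dividing (\ref{Fzero}) by $y_{k-1}^{d-1}$ and reducing, we get $\Psi(z^{d^{k-1}})=0$. Lemma \ref{roots} applies.

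\textbf{Step 1.2:} suppose $x,y$ are integral and $\tilde f=X^d$. Then $\tilde x^{d^k}=\tilde y^{d^k}$. If $\tilde x$ and $\tilde y$ are nonzero, we argue as in Step 1.1 with $z=\tilde x/\tilde y$. Otherwise both vanish, and Lemma \ref{disc} with $g=f$ and $\alpha=0$ gives $k\leq\log_de+O(1)$.

\textbf{Step 1.3:} suppose $x,y$ are integral and $\tilde f=\epsilon C_d$ with $\epsilon=\pm1$. Write $\tilde x=s_0+s_0^{-1}$ and $\tilde y=t_0+t_0^{-1}$, with $s_0,t_0$ in the quadratic extension of $\F_E$. Define $s_{j+1}=\epsilon s_j^d$ and $t_{j+1}=\epsilon t_j^d$. Then
$$\tilde x_j=s_j+s_j^{-1},\quad \tilde y_j=t_j+t_j^{-1},\quad s_jt_j=(s_0t_0)^{d^j},\quad s_j/t_j=(s_0/t_0)^{d^j}.$$
The identity $S+S^{-1}-T-T^{-1}=S^{-1}(ST-1)(S/T-1)$, used for $(S,T)$ and for $(S^d,T^d)$, gives
$$\tilde F(S+S^{-1},T+T^{-1})=\epsilon S^{1-d}\,\Psi(ST)\,\Psi(S/T).$$
By (\ref{Fzero}), Lemma \ref{roots} applies to $z=s_0t_0$ or to $z=s_0/t_0$. Thus $2[\F_E:\F_q]\geq q^{-2\ell}d^{k-1}$.

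\smallskip
\textbf{Step 2:} the case $p=\ell$. Now $C_d\equiv X^d\pmod p$. After scaling the variable by a $(d-1)$st root of $-1$ if necessary, we may assume $\tilde f=X^d$. Then $F\equiv(X-Y)^{d-1}\pmod\pi$. Put
$$\mu_j=\min(0,v(x_j))=d^j\mu_0,\qquad\delta_j=v(x_j-y_j)-\mu_j.$$
The $d^k$th power map is injective in characteristic $p$. So $\tilde x=\tilde y$ in the integral case, and $x/y$ reduces to $1$ in the other case. Hence $\delta_0\geq1/e$. The congruence for $F$ gives
$$v(F(x_j,y_j))\geq(d-1)\mu_j+\min((d-1)\delta_j,1).$$
Since $x_{j+1}-y_{j+1}=(x_j-y_j)F(x_j,y_j)$, we obtain $\delta_{j+1}\geq\min(d\delta_j,\delta_j+1)$.

Next, $f'(X)-F(X,Y)=F(X,X)-F(X,Y)$ is the product of $X-Y$ and a polynomial over $\fo$ of degree at most $d-2$. So (\ref{Fzero}) and Lemma \ref{growth} yield
\begin{equation}\label{deriv}
v(f'(x_{k-1}))-(d-1)\mu_{k-1}\geq\delta_{k-1}\geq k-1-\log_de.
\end{equation}

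\textbf{Step 2.1:} suppose $v(x)<0$. If $d^{k-1}\leq e\,v(d)$ we are done. Otherwise $-\mu_{k-1}\geq d^{k-1}/e>v(d)$, so the leading term of $f'(x_{k-1})$ has smaller valuation than all the others. The left side of (\ref{deriv}) then equals $v(d)$, and $k\leq\log_de+v(d)+1$.

\textbf{Step 2.2:} suppose $x$ is integral and $\tilde x\notin\F_q$. Then $\tilde x_{k-1}=\tilde x^{d^{k-1}}\notin\F_q$. Each zero $\gamma$ of $f'$ lies in $L$, so $v(x_{k-1}-\gamma)\leq0$. Hence $v(f'(x_{k-1}))\leq v(d)$, and (\ref{deriv}) again gives $k\leq\log_de+v(d)+1$.

\textbf{Step 2.3:} suppose $\tilde x=\tilde y\in\F_q$. Fix $N\geq1$ such that $d^N$ is a power of $q$. Let $\alpha$ lift $\tilde x$ and belong to a fixed set of representatives of $\F_q$ in $\fo$. Then $f^N(\alpha+T)\equiv\alpha+T^{d^N}\pmod\pi$. By the chain rule and the hypothesis on $f'$, the map $f^N$ fixes no zero of its derivative. Lemma \ref{disc} gives
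$$k\leq N(\log_{d^N}e+b+1)=\log_de+O(1).\qedhere$$
\end{proof}

\section{The Dynamical Hasse Principle}\label{hasse}

\subsection{Motivation and Main Results}
Let $S$ be a finite set of places of $K$. For a variety $Y$ put $Y(K,S)=\prod_{v\notin S}Y(K_v)$, and let $\cC$ denote closure in the product topology. By analogy with the Brauer-Manin obstruction, Hsia and Silverman \cite{HsS} asked when the points of $V(K,S)$ in the closure of an orbit are all accounted for by points of the orbit on $V$. For preperiodic $V$ disjoint from the orbit, this is \cite[Question 3.3]{Ng}. Theorem \ref{main1} gives the following answer.

\begin{corollary}\label{adelic}
For $\varphi$, $P$ and $V$ as in Theorem \ref{main1}, and every $S$,
$$V(K,S)\cap\cC(\cO_\varphi(P))=\cC\bigl(V(K)\cap\cO_\varphi(P)\bigr).$$
\end{corollary}

Indeed, projecting to one $\fp\in\cP\setminus S$ shows that $\cC(\cO_\varphi(P)\setminus V(K))$ misses the closed set $V(K,S)$.

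Over function fields, Theorem \ref{main1} follows from a stronger fact, which is suggested without proof in the introduction of \cite{Ng}.

\begin{theorem}\label{ff}
Let $K$ be a function field, and let $\varphi$ and $P$ be as in Theorem \ref{main1}. For infinitely many primes $\fp$, every subset of $\cO_\varphi(P)$ is $\fp$-adically closed.
\end{theorem}

\subsection{Preliminary Results}
Each coordinate of a surjective endomorphism of $(\bP^1)^n$ depends on only one variable, because its fibres have zero self-intersection. So such a map is split up to a permutation of the factors, and it has a split iterate.

The next result and the idea of its proof are due to Y.~Zhang \cite[Propositions 1.1 and 1.2]{Zh}; the use of Chebotarev's theorem in this setting goes back to \cite{BGHKST}. Zhang states the conclusion over a finite extension of $K$. We need it over $K$ itself, so we include the argument.

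\begin{proposition}[Zhang]\label{zhang}
Let $K$ be a number field and let $f_1,\ldots,f_n\in K(X)$ be nonconstant. There is a set $\cP_0$ of primes of positive density with the following property. If $a\in\bP^1(K)$ is $f_i$-wandering, then for almost all $\fp\in\cP_0$ the reduction $\tilde f_i$ is unramified at $\tilde f_i^{\,j}(\tilde a)$ for all large $j$.
\end{proposition}
\begin{proof}
Let $B_i$ be the union of the cycles of $f_i$ that contain a critical point. Let $A_i$ consist of $f_i^{-1}(B_i)\setminus B_i$ and the non-periodic critical points. These sets are finite and Galois stable, and no point of $A_i$ is periodic. Choose a prime $p>\max\deg f_i$ and an embedding $\bar K\subset\Qbar_p$ such that each $f_i$ has good reduction and reduction is injective on each $f_i^{-1}(B_i)$. Let $L$ be a finite extension of $\Q_p$ containing $K$ over which the points of all $A_i$ are rational. Let $\pi$ and $q$ be as in Section \ref{local}.

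Let $\Omega$ be the disjoint union over $i$ of the compact spaces of sequences $(x_j)_{j\geq0}$ with $x_0\in A_i$ and $f_i(x_{j+1})=x_j$. Let $\Omega'$ be the closed subset where all $\tilde x_j$ are periodic.

We claim that no sequence in $\Omega'$ is defined over the maximal unramified extension $L^{\mathrm{ur}}$. Suppose that $(x_j)$ is one. A point of $f_i^{-1}(B_i)\setminus B_i$ has non-periodic reduction, so $x_0$ is critical. Let $m$ be the period of $\tilde x_0$ and put $g=f_i^m$. Since $\tilde f_i$ is injective on its periodic points, every $x_{jm}$ lies in the residue disc of $x_0$. In a coordinate centred at $x_0$, the map $g$ is an integral power series with no linear term. So it multiplies distances between $L^{\mathrm{ur}}$-points of the disc by at most $|\pi|$. Therefore
$$|x_0-g(x_0)|=|g^j(x_{jm})-g^j(x_{(j-1)m})|\leq|\pi|^j\quad\text{for all }j\geq1.$$
Thus $x_0$ is periodic, a contradiction.

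All terms of sequences in $\Omega$ are tamely ramified over $L$, as $[L(x_{j+1}):L(x_j)]<p$. Let $\tau$ be an inertia element whose image topologically generates tame inertia. By the claim, $\tau$ fixes no element of $\Omega'$. By compactness there is $J$ such that $\tau x_J\neq x_J$ throughout $\Omega'$. Let $\sigma$ be a Frobenius element, and choose $N\geq1$ such that $\sigma^N$ fixes every $f_i^{-J}(A_i)$ pointwise.

Put $\gamma=\tau\sigma^N$. If $\gamma$ fixed some $(x_j)\in\Omega$, the $\tilde x_j$ would form an infinite backward orbit in the finite set $\bP^1(\F_{q^N})$. They would all be periodic, and then $\gamma x_J=\tau x_J\neq x_J$. So $\gamma$ fixes no element of $\Omega$. By K\H{o}nig's lemma there is $M$ such that $\gamma$ fixes no point of any $f_i^{-M}(A_i)$.

Let $\cP_0$ be the set of primes whose Frobenius class, in the extension of $K$ generated by these points, contains $\gamma$. It has positive density by Chebotarev's theorem. For almost all $\fp\in\cP_0$, extended to $\bar K$, the following hold:
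\begin{itemize}
\item $f_i$ has good reduction, and the critical points of $\tilde f_i$ lie in $\tilde A_i\cup\tilde B_i$;
\item reduction is injective on $f_i^{-M}(A_i)$;
\item $\tilde f_i^M(\tilde a)\notin\tilde B_i$.
\end{itemize}
By the second condition, no point of $f_i^{-M}(A_i)$ reduces to a point rational over the residue field of $\fp$. Hence $\tilde f_i^{\,j}(\tilde a)\notin\tilde A_i$ for $j\geq M$. Since $\tilde f_i^{-1}(\tilde B_i)\subseteq\tilde A_i\cup\tilde B_i$, induction gives $\tilde f_i^{\,j}(\tilde a)\notin\tilde B_i$ for $j\geq M$ as well.
\end{proof}

The following lemma is a variant of \cite[Theorem 4.4]{AKNTVV}. It allows $V$ to be strictly preperiodic and allows ramification in the constant coordinates. No condition relating $V$ to the prime is needed.

\begin{lemma}\label{isometry}
Let $L$ be a finite extension of $\Q_p$, let $\psi=(g_1,\ldots,g_n)$ be a split map over $L$ with good reduction, and let $P=(a_1,\ldots,a_n)\in(\bP^1)^n(L)$. Assume for each $i$ that either $g_i(a_i)=a_i$, or $\tilde a_i$ is a fixed point at which $\tilde g_i$ is unramified. Let $V$ be an irreducible $\psi$-preperiodic subvariety over $\bar L$. Then the closure of $\cO_\psi(P)\setminus V$ is disjoint from $V$.
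\end{lemma}
\begin{proof}
We use induction on $n$, the case $n=0$ being trivial.

\textbf{Step 1:} suppose some $a_i$ is fixed, say $a_1$. The orbit lies in the invariant hypersurface $Y=\{x_1=a_1\}\cong(\bP^1)^{n-1}$. By the induction hypothesis, it suffices to show that each irreducible component $Z$ of $V\cap Y$ is preperiodic. This is clear if $x_1$ is constant on $V$. Otherwise $x_1$ is nonconstant on every $\psi^j(V)$, so $\psi^j(V)\cap Y$ has pure dimension $\dim V-1$. As $\psi$ is finite, $\psi^j(Z)$ is one of its components. There are only finitely many varieties $\psi^j(V)$, hence only finitely many $\psi^j(Z)$.

\textbf{Step 2:} suppose no $a_i$ is fixed. Then $\psi$ acts isometrically on the residue polydisc $D\subset(\bP^1)^n(\bar L)$ of $P$. For each finite extension $L'/L$ it preserves the compact set of $L'$-points of $D$. For an isometry of a compact metric space every point is recurrent, and so the relation ``$R$ lies in the orbit closure of $R'$'' is symmetric.

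We may assume that $V$ meets $D$. Let $W$ be the union of the periodic varieties among the $\psi^j(V)$. The orbit of a point of $V\cap D$ eventually stays in $W$, so by recurrence $V\cap D\subseteq W$. A nonempty $p$-adically open subset of $V(\bar L)$ is Zariski dense in $V$. Therefore $V\subseteq W$, and comparing dimensions shows that $V$ is periodic, say $\psi^N(V)=V$.

Split $\cO_\psi(P)$ into $N$ orbits of $\psi^N$. Suppose the closure of one of them contains a point $R\in V$. By symmetry, that whole orbit lies in the closure of $\cO_{\psi^N}(R)$, hence in $V$. So each of the $N$ orbits either lies in $V$ or has closure disjoint from $V$.
\end{proof}

\subsection{Proof of Theorem \ref{main1} for Number Fields}
Choose $N_0$ such that $\varphi^{N_0}=(f_1,\ldots,f_n)$ is split. Apply Proposition \ref{zhang} to all the wandering coordinates of $P,\varphi(P),\ldots,\varphi^{N_0-1}(P)$. Let $\cP$ be obtained from $\cP_0$ by removing the finitely many exceptional primes and the primes of bad reduction. This set depends only on $\varphi$ and $P$.

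Fix $\fp\in\cP$, and let $N$ be a sufficiently large and divisible multiple of $N_0$. Then $\psi=\varphi^N$ and each point $\varphi^j(P)$ with $N\leq j<2N$ satisfy the hypotheses of Lemma \ref{isometry} over $K_\fp$. Up to a finite set, $\cO_\varphi(P)$ is the union of the $\psi$-orbits of these points. We conclude by applying the lemma to each of them and to each geometric component of $V$. \qed

\subsection{Proof of Theorem \ref{ff}}
We may assume that $P$ is wandering. It suffices to find infinitely many primes of good reduction at which $\tilde P$ is wandering. Indeed, each residue polydisc then contains at most one point of the orbit.

Some coordinate $a$ of $P$ is wandering under the corresponding component $f$ of a split iterate of $\varphi$. It is enough to make $\tilde a$ wandering under $\tilde f$. For this we may replace $K$ by a finite extension and conjugate $f$.

If $\deg f=1$, we may take $f=X+1$ with $a\neq\infty$, or $f=\lambda X$ with $a\neq0,\infty$ and $\lambda$ not a root of unity. Almost all primes work, unless $\lambda$ is nonconstant. In that case almost all zeros of $\lambda-2,\lambda-3,\ldots$ work.

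Let $\deg f\geq2$, and let $\hat h_f$ be the canonical height. By a theorem of Baker \cite{Ba}, a wandering point can have $\hat h_f(a)=0$ only if $f$ is conjugate to a map with constant coefficients. In that coordinate $a$ has height zero, so it is constant, and every prime works.

Finally let $\hat h_f(a)>0$. The curve $B$ with function field $K$, the map $f$ and the point $a$ are all defined over a finitely generated subfield $\kappa_0$ of $\kappa$. Fix a nontrivial product formula on $\kappa_0$, and let $h_B$ be a height on $B(\bar\kappa_0)$ attached to a divisor of degree one. By Call and Silverman \cite[Theorem 4.1]{CS},
$$\hat h_{f_t}(a_t)/h_B(t)\longrightarrow\hat h_f(a)\qquad\text{as }h_B(t)\to\infty.$$
So $a_t$ is $f_t$-wandering for all $t$ of large height. These points give infinitely many primes of $K$. \qed

\subsection{Examples}

\begin{example}
Let $K=\Q$, let $\ell$ be an odd prime, and take $f=X^\ell+1$, $\varphi=(f,f)$ and $P=(0,0)$. If $p\not\equiv1\pmod\ell$, then $f$ permutes $\F_p$, so $f^m(0)\equiv0\pmod p$ for some $m\geq1$. As $(f^m)'(0)=0$, the map $f^m$ is a contraction of $p\Z_p$. So the closure of the orbit of $P$ meets the finite variety of fixed points of $\varphi^m$. The orbit itself does not, since $P$ is wandering. Thus any set $\cP$ as in Theorem \ref{main1} has density at most $1/(\ell-1)$.
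\end{example}

\begin{example}
Let $K=\Q$, $\varphi(x,y)=(x^2,y^4)$ and $P=(4,16)$. Let $V$ be the diagonal, which is not preperiodic. No point $\varphi^{j-1}(P)=(2^{2^j},2^{4^j})$ with $j\geq1$ lies on $V$. Modulo any positive integer, $2^{m!}$ is eventually constant and idempotent, hence congruent to $4^{m!}$. So along $j=m!$ the two coordinates have a common limit in $\Z_p$ for every odd $p$. They both tend to $0$ at the prime $2$, and to $\infty$ at the real place. Thus the conclusions of Theorem \ref{main1} and Corollary \ref{adelic} fail for $V$.
\end{example}

\section{The Height Bound for Preperiodic Hypersurfaces}\label{height}

\subsection{Motivation and Main Results}
Bombieri, Masser and Zannier \cite{BMZ} consider a curve in $\mathbb G_m^n$ that lies in no coset of a proper algebraic subgroup. They prove that it meets the union of the proper algebraic subgroups in a set of bounded height. The components of these subgroups are torsion cosets, which are preperiodic under the power maps but need not be periodic. So the full dynamical analogue concerns preperiodic hypersurfaces. This is \cite[Question 4.6(b)]{Ng}. The first part of the following theorem is the height bound of Theorem \ref{main2}.

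\begin{theorem}\label{bmz}
Let $f\in\Qbar[X]$ be disintegrated of degree $d$, and let $\varphi=(f,\ldots,f)$. Let $C\subset(\bP^1_{\Qbar})^n$ be an irreducible non-vertical curve contained in no $\varphi$-preperiodic hypersurface. Assume one of the following:
\begin{itemize}
\item[(a)] $d$ is a prime power, $f$ has special reduction, and no zero of $f'$ is periodic;
\item[(b)] no two of the coordinates $x_1,\ldots,x_n$ have proportional polar divisors on the normalization of $C$.
\end{itemize}
Then the points of $C(\Qbar)$ that lie on some $\varphi$-preperiodic hypersurface have bounded height.
\end{theorem}

\begin{corollary}\label{families}
The conclusion of Theorem \ref{bmz} holds for all such curves $C$ in each of these cases:
\begin{itemize}
\item[(i)] $f=X^2+c$, where $c\in\Qbar\setminus\{0,-2\}$ and $1+2/c$ is not an algebraic unit;
\item[(ii)] $f\in\Q[X]$ is quadratic and not postcritically finite;
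\item[(iii)] $f=X^d+c$, where $d\geq3$ is a prime power, $c$ is an algebraic integer, and $0$ is not periodic.
\end{itemize}
\end{corollary}

We write $h$ for the absolute logarithmic Weil height and $\hat h=h+O(1)$ for the canonical height of $f$.

\subsection{Proof of Theorem \ref{bmz}}
Let $\cG$ be the set of nonconstant polynomials that commute with some iterate of $f$. We use two facts, from \cite{MS} and \cite[Theorem 2.2 and Proposition 2.3]{Ng}.
\begin{itemize}
\item Every irreducible periodic hypersurface is given by $x_i=\zeta$ with $\zeta$ periodic, or by $x_j=g(x_i)$ with $i\neq j$ and $g\in\cG$.
\item There are $f_0\in\cG$ of degree at least $2$ and a finite group $M\subset\cG$ of linear polynomials such that $\cG=\{\lambda\circ f_0^m:\lambda\in M,\ m\geq0\}$.
\end{itemize}
Thus $\cG$ has finitely many elements of each degree, and a single iterate $f^N$ commutes with all of $\cG$. In particular $\hat h\circ g=\deg(g)\hat h$ for $g\in\cG$.

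Let $C'$ be the normalization of $C$, and let $h_C$ be a height on $C'$ attached to a divisor of degree one. For a nonconstant morphism $u:C'\to\bP^r$, put $\deg u=\deg u^*\cO(1)$. By \cite[Proposition B.3.5]{HiS},
\begin{equation}\label{quasi}
h(u(Q))/h_C(Q)\longrightarrow\deg u\qquad\text{as }h_C(Q)\to\infty.
\end{equation}

\smallskip
\textbf{Step 1:} we reduce to collisions, as in \cite[Section 4.3]{Ng}. By (\ref{quasi}) there is $c_1$ such that $h_C(Q)\geq c_1$ implies
$$0<\hat h(x_j(Q))\leq2\deg(x_j)\,\hat h(x_i(Q))\qquad\text{for all }i,j.$$
Suppose that such a $Q$ maps into a preperiodic hypersurface $V$, which we may take to be irreducible. Choose a multiple $m$ of $N$ with $\varphi^m(V)$ periodic. No coordinate of $Q$ is preperiodic, so $\varphi^m(V)$ is given by an equation $x_j=g(x_i)$. Hence
$$f^m(x_j(Q))=g(f^m(x_i(Q)))=f^m(g(x_i(Q))).$$
Taking canonical heights gives $\deg g\leq2\deg x_j$. So only finitely many triples $(i,j,g)$ occur.

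Fix one of them, and put $u=x_j$ and $w=g(x_i)$. These are nonconstant functions on $C'$. It remains to bound $h_C$ on the set
$$\Sigma=\{Q:\ u(Q),w(Q)\neq\infty\ \text{ and }\ f^k(u(Q))=f^k(w(Q))\text{ for some }k\geq0\}.$$
As functions on $C'$,
\begin{equation}\label{nonid}
f^k(u)\neq f^k(w)\qquad\text{for all }k\geq0.
\end{equation}
Otherwise equality would hold for some multiple $k$ of $N$. Then $C$ would lie in a component of the preimage under $\varphi^k$ of the periodic hypersurface $x_j=g(x_i)$, and such a component is a preperiodic hypersurface.

Let $K$ be a number field over which all the data are defined. For a place $v$ of $K$, let $|\cdot|_v$ extend the usual absolute value on $\Q$, and put $n_v=[K_v:\Q_v]/[K:\Q]$.

\smallskip
\textbf{Step 2:} assume (a). After conjugating $f$ at the outset and enlarging $K$, we may suppose that Theorem \ref{degree} applies to $f$ over some completion $K_\fp$. Following the strategy proposed in \cite[Section 4.4]{Ng} and used in \cite{DGKNTY}, we bound the sum of the heights over a Galois orbit and divide by the size of that orbit.

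Let $H\in K[X,Y]$ be absolutely irreducible with $H(u,w)=0$, and put $b=\deg_YH\geq1$. For $k\geq1$ define
$$G_k=f^k(X)-f^k(Y),\qquad R_k(X)=\Res_Y(H,G_k).$$
By (\ref{nonid}), $H$ does not divide $G_k$. So $R_k\neq0$.

Let $\|\cdot\|_v$ be the sum of the absolute values of the coefficients if $v$ is archimedean, and their maximum otherwise. These norms are submultiplicative, so $\|f\circ A\|_v\leq\|f\|_v\max(1,\|A\|_v)^d$ for every polynomial $A$. By induction,
$$\log^+\|f^k\|_v\leq(1+d+\cdots+d^{k-1})\log^+\|f\|_v\leq d^k\log^+\|f\|_v.$$
The Sylvester matrix has $d^k$ rows formed from $H$ and $b$ rows formed from $G_k$. Hence $\|R_k\|_v\leq\|H\|_v^{d^k}\|G_k\|_v^b$. By Jensen's formula, Gauss's lemma and the product formula,
\begin{equation}\label{total}
\sum_{R_k(\xi)=0}h(\xi)\leq\sum_vn_v\log\|R_k\|_v\leq c_2d^k,
\end{equation}
with $c_2$ independent of $k$.

Now let $Q\in\Sigma$ and $(x,y)=(u(Q),w(Q))$. By (\ref{nonid}), only finitely many $Q$ have $x=y$. For the others, $x$ and $y$ collide at some time $k\geq1$. All conjugates of $x$ over $K$ are then roots of $R_k$, and (\ref{total}) gives
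$$[K(x):K]\,h(x)\leq c_2d^k.$$
The polynomial $H(x,Y)$ is nonzero, because $H$ is absolutely irreducible and $b\geq1$. So $[K(x,y):K(x)]\leq b$. Embed $\Qbar$ in $\bar K_\fp$. Theorem \ref{degree} gives
$$b\,[K(x):K]\geq[K(x,y):K]\geq[K_\fp(x,y):K_\fp]\geq c_0d^k.$$
Therefore $h(u(Q))\leq bc_2/c_0$. By (\ref{quasi}), $h_C$ is bounded on $\Sigma$.

\smallskip
\textbf{Step 3:} assume (b). There are constants $\epsilon_v\geq0$, almost all zero, such that
$$\bigl|\log^+|f(z)|_v-d\log^+|z|_v\bigr|\leq\epsilon_v\qquad\text{for all }z\in\bar K_v.$$
Telescoping gives $\bigl|d^{-k}\log^+|f^k(z)|_v-\log^+|z|_v\bigr|\leq\epsilon_v$ for all $k$. So for $Q\in\Sigma$, the numbers $\log^+|u(Q)|$ and $\log^+|w(Q)|$ differ by at most $2\epsilon_v$ at every place above $v$. Summing over all places,
$$h([1:u(Q):w(Q)])\leq\min\bigl(h(u(Q)),h(w(Q))\bigr)+2\sum_vn_v\epsilon_v.$$
By (b), the polar divisors $(u)_\infty=(x_j)_\infty$ and $(w)_\infty=\deg(g)(x_i)_\infty$ are different. Hence the morphism $[1:u:w]$ has degree
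$$\deg\max\bigl((u)_\infty,(w)_\infty\bigr)>\min(\deg u,\deg w).$$
By (\ref{quasi}), $h_C$ is again bounded on $\Sigma$. \qed

\subsection{Proof of Corollary \ref{families}}
We check condition (a) of Theorem \ref{bmz}. The polynomial $X^d+c$ is disintegrated unless $c=0$ or $(d,c)=(2,-2)$.

In case (i) there is a finite place with $|c+2|\neq|c|$. This forces $|c|\leq1$. If $|c|<1$, then $f$ reduces to $X^2$, and $|f^m(0)|=|c|\neq0$ for all $m\geq1$. If $|c|=1$, then $|c+2|<1$ and the residue characteristic is odd. Now $f$ reduces to $C_2=X^2-2$, and $f^m(0)$ reduces to $\pm2\neq0$ for all $m\geq1$. In both cases $0$ is not periodic.

In case (ii), $f$ is conjugate to $X^2+c$ with $c\in\Q\setminus\{0,-1,-2\}$. Then $1+2/c\neq\pm1$, so we are in case (i). This also proves the last sentence of Theorem \ref{main2}.

In case (iii), let $\beta$ be a finite fixed point of $f$. It is an algebraic integer, and $f(X+\beta)-\beta=(X+\beta)^d-\beta^d$ is congruent to $X^d$ modulo the prime that divides $d$. \qed

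\subsection{Further Questions}\label{further}
By Steps 1 and 3, what remains of Nguyen's question is the following.

\begin{question}
Let $f\in\Qbar[X]$ be a disintegrated polynomial that does not satisfy condition (a) of Theorem \ref{bmz}. Let $u,w$ be nonconstant functions on a curve that have the same polar divisor and satisfy (\ref{nonid}). Is the height bounded on $\Sigma$?
\end{question}

We cannot answer this even for $f=X^2-1$. Step 2 works for any $f$ such that points colliding at time $k$ generate a field of degree $\gg d^k$. Such a bound is a strong irreducibility statement. Indeed, if $f(\alpha)=f(\beta)=\alpha\neq\beta$, then every root of $f^{k-1}(X)-\beta$ collides with $\alpha$ at time $k$. So the bound implies that these polynomials have boundedly many distinct irreducible factors, an instance of the eventual stability problem of Jones and Levy \cite{JL}. That property fails for $f=X^6$ and $\beta=-1$ \cite{TZ}, for the same reason that Lemma \ref{roots} needs $d$ to be a prime power.

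\end{document}
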